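\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
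\newcommand{\cW}{\mathcal{W}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathsf{e}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Res}{\operatorname*{Res}}
\allowdisplaybreaks[3]

\title{Algebraic independence of special values of \\ the spectral zeta function of the quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove transcendence results for the values $\zeta(\rH;k,\lambda)$, $k=2,3,\ldots$, of the spectral zeta function of the (asymmetric) quantum Rabi model.
Suppose that the coupling $g>0$ and the splitting $\Delta>0$ are algebraic and that $-\lambda$ is a degenerate eigenvalue, which is omitted from the sum. Such pairs $(g,\Delta)$ are dense.
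We show that each value is a finite combination of Riemann zeta values and values of $E$-functions.
At least $\lfloor n/2\rfloor-1$ of the values at $k=2,\ldots,n$ are algebraically independent, and all of them are, unless $g$ lies in a set of at most $\lceil n/2\rceil$ numbers.
We obtain parallel results at positive integers $\lambda$, and for Nakahama's generalized Beukers integrals of all orders. \medskip

\noindent\textbf{Keywords}: quantum Rabi models; spectral zeta functions; algebraic independence; $E$-functions; Beukers' integrals; isomonodromic deformations.

\noindent\textbf{2020 Mathematics Subject Classification}: 11J91; 11M41; 81Q10; 34M56.
\end{abstract}

\section{Introduction}

The \emph{quantum Rabi model} (QRM) couples a two-level system to one mode of light. We allow a bias $\varepsilon$ and adopt the normalization of Nakahama \cite{N}, so that the Hamiltonian on $L^2(\BR)\otimes\BC^2$ is
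\[ \rH=\rH^{(g,\Delta,\varepsilon)}:=\bI(\ra^\dagger\ra+g^2)+g\bsigma_1(\ra+\ra^\dagger)+\Delta\bsigma_3+\varepsilon\bsigma_1\qquad(g,\Delta,\varepsilon\in\BR). \]
Here $\ra$ is the annihilation operator and the $\bsigma_j$ are the Pauli matrices. Braak \cite{Br} described the spectrum $\{\mu_j\}$ by means of a transcendental function. We are concerned with the special values of the spectral zeta function,
\[ \zeta(\rH;n,\lambda):=\sum_{j:\ \mu_j+\lambda\ne0}\frac{1}{(\mu_j+\lambda)^n}\qquad(n\in\BZ_{\ge2}). \]

The arithmetic study of such numbers began with the \emph{non-commutative harmonic oscillator} (NCHO), and it has been guided by Ap\'ery's irrationality proofs for $\zeta(2)$ and $\zeta(3)$.
The special values for NCHO are finite sums of integrals of algebraic functions, and they lead to elliptic integrals, Ap\'ery-like numbers and modular forms \cite{IW,KW,O}.
For QRM, whose spectral zeta function was continued meromorphically by Sugiyama \cite{Su}, the corresponding formula is due to Nakahama. Put $\rh_\pm:=(\ra^\dagger\pm g)(\ra\pm g)$ and
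\[ R_m(\lambda;g,\varepsilon):=\Tr\bigl(\bigl((\rh_++\lambda+\varepsilon)^{-1}(\rh_-+\lambda-\varepsilon)^{-1}\bigr)^m\bigr). \]
If $|\Delta|<|k+\lambda\pm\varepsilon|$ for all $k\in\BZ_{\ge0}$, then \cite[Theorem 1.1\,(1)]{N} states that
\begin{equation}\label{eq_Nak}
\zeta(\rH;n,\lambda)=\zeta(n,\lambda+\varepsilon)+\zeta(n,\lambda-\varepsilon)+\frac{(-1)^n}{(n-1)!}\sum_{m=1}^\infty\frac{\Delta^{2m}}{m}\partial_\lambda^nR_m(\lambda;g,\varepsilon),
\end{equation}
with $\zeta(n,\cdot)$ the Hurwitz zeta function. He also wrote $R_m$ as a $2m$-fold integral. The first one,
\[ R_1(\lambda;g,\varepsilon)=\int_{[0,1]^2}\exp\biggl(-4g^2\frac{(1-u)(1-v)}{1-uv}\biggr)\frac{u^{\lambda+\varepsilon-1}v^{\lambda-\varepsilon-1}}{1-uv}\,\rd u\rd v, \]
is a generating function of integrals of the type used by Beukers \cite{Be} for $\zeta(2)$.

Two questions remain. First, the sum in (\ref{eq_Nak}) is infinite, and Wakayama and Zudilin \cite[Section 6]{WZ} point out that nothing like the finite formulas for NCHO is known for QRM.
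Second, one would like the analogy with Ap\'ery's work to yield statements on the arithmetic nature of the values themselves. We know of no irrationality result for $\zeta(\rH;n,\lambda)$ at algebraic parameters with $g\Delta\ne0$.
In this article we treat both questions at the following parameters.

We call $\bp=(g,\Delta,\varepsilon,\lambda)\in\BR^4$ a \emph{special point} if $g,\Delta$ are positive algebraic numbers and one of the following holds.
\begin{itemize}
\item[(J)] $-\lambda$ is a degenerate (Juddian) eigenvalue of $\rH^{(g,\Delta,\varepsilon)}$.
\item[(J$'$)] $\varepsilon=0$, $\lambda\in\BZ_{>0}$, and in the Bargmann picture all solutions of $(\rH+\lambda)f=0$ are meromorphic on $\BC$.
\end{itemize}
We then write $\zeta(\bp;n):=\zeta(\rH^{(g,\Delta,\varepsilon)};n,\lambda)$.
For $\varepsilon=0$, the simplest instances are $\lambda=-1$, $\Delta^2=1-4g^2$ and $\lambda=2$, $\Delta^2=1+4g^2$ (Example \ref{ex_points}). In particular, every algebraic $g>0$ occurs.
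Condition (J) is given by the vanishing of the constraint polynomials \cite{KRW}. By the density theorem of Kumar and Rudnick \cite{KR}, for each algebraic $\Delta>0$ it is met, with $\varepsilon=0$, by a dense set of algebraic $g>0$.

Put $\eta_0(s):=1/s$, and $\eta_a(s):=(e^{as}-1)/s$ for $a\ne0$. For a word $\bw=\re_{a_1}\cdots\re_{a_k}$ of length $|\bw|=k$ with $a_k\ne0$, let
\[ L(\bw):=\int_{1>s_1>\cdots>s_k>0}\ \prod_{j=1}^k\eta_{a_j}(s_j)\,\rd s_j,\qquad L(\emptyset):=1. \]
Let $\cW_n(t)$ be the $\Qb(e^t)$-span of the numbers $L(\bw)$ with $|\bw|\le n$ and $\zeta(k)L(\bw)$ with $2\le k\le n-|\bw|$, where the letters are $\re_0,\re_t,\re_{-t}$. Our first result is a finite expression, which is made explicit in Theorem \ref{thm_formula}.

\begin{theorem}\label{thm_intro1}
\begin{enumerate}
\item For every special point $\bp$ and every $n\ge2$, we have $\zeta(\bp;n)\in\cW_n(4g^2)$.
\item Let $g>0$ be algebraic and $\lambda\pm\varepsilon\in\BZ_{>0}$. Then $\partial_\lambda^jR_m(\lambda;g,\varepsilon)\in\cW_{j+2m}(4g^2)$ for all $j\ge0$, $m\ge1$.
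\end{enumerate}
\end{theorem}

Our main result is the following inequality of Schanuel type. Let $F_n:=\BQ(\zeta(2),\ldots,\zeta(n))$. Transcendence degrees are taken over $\BQ$ unless stated otherwise.

\begin{theorem}\label{thm_intro2}
Let $n\ge2$.
\begin{enumerate}
\item Let $\Sigma$ be a set of $r$ special points with distinct couplings $g$. Then
\[ \trdeg F_n\bigl(\zeta(\bp;k)\bigm|\bp\in\Sigma,\ 2\le k\le n\bigr)\ge r(n-1). \]
\item Let $\Sigma$ be a set of $r$ triples $(g,\varepsilon,\lambda)$ with distinct algebraic $g>0$ and with $\lambda\pm\varepsilon\in\BZ_{>0}$. Then
\[ \trdeg F_n\bigl(\partial_\lambda^jR_m(\lambda;g,\varepsilon)\bigm|(g,\varepsilon,\lambda)\in\Sigma,\ j\ge0,\ m\ge1,\ j+2m\le n\bigr)\ge r\lfloor n^2/4\rfloor. \]
\end{enumerate}
\end{theorem}

In both cases the right-hand side is the number of values adjoined to $F_n$. Euler's formula for the even zeta values gives $\trdeg F_n\le\lceil n/2\rceil$, and we deduce the following.

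\begin{corollary}\label{cor_intro}
Let $n\ge2$.
\begin{enumerate}
\item At every special point $\bp$, at least $\lfloor n/2\rfloor-1$ of the numbers $\zeta(\bp;2),\ldots,\zeta(\bp;n)$ are algebraically independent. Hence the special values generate a field of infinite transcendence degree.
\item There is a set $\mathcal E_n$ of at most $\lceil n/2\rceil$ numbers such that $\zeta(\bp;2),\ldots,\zeta(\bp;n)$ are algebraically independent at every special point with $g\notin\mathcal E_n$.
In particular, $\zeta(\bp;2)$ is transcendental at all special points, with at most one exceptional value of $g$.
\item Let $g>0$ be algebraic and $\lambda\pm\varepsilon\in\BZ_{>0}$. The $\lfloor n^2/4\rfloor$ numbers $\partial_\lambda^jR_m(\lambda;g,\varepsilon)$ with $j+2m\le n$ are algebraically independent after at most $\lceil n/2\rceil$ of them are removed.
No removal is needed for $g$ outside a set of at most $\lceil n/2\rceil$ numbers.
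\end{enumerate}
\end{corollary}

For instance, (1) applies to $\bp=(2/3,5/3,0,2)$, where the series (\ref{eq_Nak}) converges. For comparison, to our knowledge no two values of the Riemann zeta function at integers have been shown to be algebraically independent.
In Corollary \ref{cor_Stark} we also prove (1) and (2) for a one-photon analogue of NCHO, at all algebraic parameters $\alpha\ne\beta$.
Our method does not reach arbitrary algebraic $(g,\Delta,\varepsilon,\lambda)$, nor NCHO itself, and we cannot show that $\mathcal E_n$ is empty (see Remark \ref{rem_exc}).

In Section \ref{sec_Wr} we identify the generating function of the special values with a Wronskian. At a special point the underlying differential system has trivial monodromy.
In Section \ref{sec_finite} we use this to integrate its isomonodromic deformation, from coupling $g$ to coupling $0$, by quadratures at each order in the spectral parameter. This produces the numbers $L(\bw)$, while Gauss' formula at coupling $0$ produces the $\zeta(k)$.
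In Section \ref{sec_top} a computation of Lie brackets shows that a new indecomposable iterated integral enters at every order. The Siegel--Shidlovskii theorem then gives Theorem \ref{thm_intro2} in Section \ref{sec_indep}.

Several ingredients have precedents. The spectral determinant was identified with Braak's function, up to a non-vanishing entire factor, in \cite{KRW}.
The relation of QRM with the fifth Painlev\'e equation was found in \cite{CAQ}, and the method of degenerating an isomonodromic family to a hypergeometric system is Jimbo's \cite{J}.
Connection formulas for the confluent Heun equation as series in the coupling are given in \cite{BIPT,LN}, and iterated exponential integrals appear in its perturbation theory in \cite{AA}.
Adjoining a few constants of unknown nature to values of $E$-functions is the device behind the results of Mahler \cite{M} and Rivoal \cite{Ri} on Euler's constant.

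\section{Preliminaries}

\subsection{Iterated exponential integrals}\label{subsec_iter}

Let $\cA$ be a finite set of real algebraic numbers containing $0$, and consider words in the letters $\re_a$ $(a\in\cA)$. For $z>0$, put $L_{\re_0^k}(z):=(\log z)^k/k!$ for $k\ge0$, and for all other words put
\[ L_{\re_a\bw}(z):=\int_0^z\eta_a(s)L_\bw(s)\,\rd s. \]
Then $L_{\re_a\bw}'=\eta_aL_\bw$ always holds, and $\bw\mapsto L_\bw$ turns shuffle products into products. We set $L(\bw):=L_\bw(1)$, extend $L$ linearly, and let
\[ K:=\Qb(e^a\mid a\in\cA),\qquad K_k:=K(L(\bw)\mid|\bw|\le k). \]
Let $(\cdot,\cdot)$ be the bilinear form on non-commutative polynomials for which the words are orthonormal. We quote three known results.

\begin{theorem}\label{thm_known}
\begin{enumerate}
\item (Radford, Ree; \cite[Theorems 6.1, 3.1]{Re}) In characteristic $0$, the shuffle algebra is the polynomial algebra on the Lyndon words. The shuffle product of two non-empty words is orthogonal to every Lie polynomial.
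\item (\cite[Theorem 1]{DDMS}) Let $\cF\supset\BC$ be a differential field of meromorphic functions containing the $\eta_a$. If no non-trivial $\BC$-linear combination of the $\eta_a$ has a primitive in $\cF$, then the $L_\bw$ are linearly independent over $\cF$.
\item (Siegel, Shidlovskii; \cite[Chapter 4]{Sh}) Let $f_1,\ldots,f_N$ be $E$-functions which solve a first order linear system over $\Qb(z)$ having no pole at $z=1$. Then $\trdeg\Qb(f_1(1),\ldots,f_N(1))$ equals the transcendence degree of $\Qb(z,f_1,\ldots,f_N)$ over $\Qb(z)$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop_indep}
Let $k\ge2$, and let $\phi_1,\ldots,\phi_M$ be $K$-linear combinations of words of length $k$. Suppose that the linear forms $(\phi_j,\cdot)$ are linearly independent on the Lie polynomials over $K$.
Then $L(\phi_1),\ldots,L(\phi_M)$ are algebraically independent over $K_{k-1}$.
\end{proposition}

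\begin{proof}
The differential field $\cF:=\BC(z,e^{az}\mid a\in\cA)$ embeds into the field of formal series $\sum_{b\in\BR}r_b(z)e^{bz}$ with $r_b\in\BC(z)$ and well-ordered support, differentiated termwise.
For $c\ne0$ the equation $r'+br=c/z$ has no rational solution, as the order of the pole at $0$ shows. Hence Theorem \ref{thm_known}\,(2) applies, and by (1) the $L_\bw$ with $\bw$ Lyndon are algebraically independent over $\cF$.

We order the letters so that $\re_0$ is the smallest. Then no Lyndon word other than $\re_0$ ends in $\re_0$.
Consider the functions $e^{bz}L_\bw(z)$, where $\bw$ is a possibly empty word of length at most $k$ not ending in $\re_0$, and $b$ is a sum of at most $k-|\bw|$ elements of $\cA$.
They are $E$-functions, since $E$-functions form a ring stable under $f\mapsto\int_0^z(f(s)-f(0))\,\rd s/s$. They solve a linear system whose only finite pole is $0$.
By Theorem \ref{thm_known}\,(3), we get $\trdeg K_k\ge d+d'$, where $d$ is the dimension of the $\BQ$-span of $\cA$ and $d'$ is the number of Lyndon words $\bw\ne\re_0$ with $|\bw|\le k$.
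Now $\trdeg K\le d$, and since $L(\re_0)=0$, the $d'$ corresponding values $L(\bw)$ generate $K_k$ over $K$. So these values are algebraically independent over $K$.

Finally, write $\phi_j$ as a linear combination $\psi_j$ of Lyndon words of length $k$ plus a combination of shuffle products of non-empty words.
The forms $(\phi_j,\cdot)$ and $(\psi_j,\cdot)$ agree on Lie polynomials, so the $\psi_j$ are linearly independent. As $L(\phi_j)-L(\psi_j)\in K_{k-1}$, the claim follows.
\end{proof}

\subsection{Differential system on Fock space}

Let $g>0$. The Bargmann transform replaces $\ra^\dagger,\ra$ by $w,\rd/\rd w$ on the Fock space of entire functions. After a constant unitary change of basis of $\BC^2$, we have
\[ \rH+\lambda=\begin{bmatrix}\rh_++\lambda_0&\Delta\\ \Delta&\rh_-+\lambda_1\end{bmatrix},\qquad\lambda_0:=\lambda+\varepsilon,\quad\lambda_1:=\lambda-\varepsilon. \]
The operators $\rh_\pm=(w\pm g)(\rd/\rd w\pm g)$ are self-adjoint with simple spectrum $\BZ_{\ge0}$.
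Throughout, we put $t:=4g^2$ and $T:=\diag(0,1)$, and $E_{ij}$ denotes a matrix unit. The substitution $w=g(2u-1)$, $f=e^{-gw}Y(u)$ turns $(\rH+\lambda)f=0$ into
\begin{equation}\label{eq_sys}
Y'=A(u)Y,\qquad A(u):=tT-\frac1u\begin{bmatrix}\lambda_0&\Delta\\0&0\end{bmatrix}-\frac1{u-1}\begin{bmatrix}0&0\\ \Delta&\lambda_1\end{bmatrix}.
\end{equation}
Since $A$ is bounded near $\infty$, an entire solution is of exponential type, and so it gives an element of the domain of $\rH$. Thus $\ker(\rH+\lambda)$ is identified with the space of entire solutions of (\ref{eq_sys}). This remains true for complex $\Delta$.
We write column vectors as pairs $Y=(p,q)$. The reflection
\begin{equation}\label{eq_refl}
Y(u)\longmapsto e^{tu}\bsigma_1Y(1-u)
\end{equation}
maps the solutions of (\ref{eq_sys}) to those of the system with $\lambda_0,\lambda_1$ exchanged.

\subsection{Parameters treated in this article}

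Let $\cO:=\Qb[u,u^{-1},(u-1)^{-1}]$. The order of a vector-valued meromorphic function at a point is the minimum of the orders of its entries.

\begin{lemma}\label{lem_special}
Let $\bp$ be a special point, and put $l_0:=\lambda+\varepsilon$, $l_1:=\lambda-\varepsilon$.
\begin{enumerate}
\item In case {\rm(J)}, both $l_0$ and $l_1$ are negative integers.
\item The system (\ref{eq_sys}) has a fundamental matrix $P(u)e^{tuT}$, where $P\in GL(2,\cO)$ has real coefficients, $\det P=u^{-l_0}(u-1)^{-l_1}$, and
\[ P(u)=(\bI+O(u^{-1}))\diag(u^{-l_0},u^{-l_1})\qquad(u\to\infty). \]
\item For $i=0,1$, both columns of $P$ have order $\min\{0,-l_i\}$ at $u=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All solutions are entire, and hence so is the Wronskian $e^{tu}u^{-l_0}(u-1)^{-l_1}$. Thus $l_i\in\BZ_{\le0}$. If $l_i=0$, then a fundamental matrix is invertible at $u=i$, so $A$ has no pole there. This contradicts $\Delta\ne0$.

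(2) At $\infty$ there is a unique formal fundamental matrix $\widehat F(u)\diag(u^{-l_0},u^{-l_1})e^{tuT}$ with $\widehat F=\bI+O(u^{-1})$, and $\widehat F$ has coefficients in $\BQ(t,\Delta)$.
The formal monodromy is trivial because $l_i\in\BZ$. So the monodromy at $\infty$ is conjugate to the product of the two Stokes matrices, one upper and one lower unitriangular (see \cite[Chapter 1]{FIKN}).
All solutions are single-valued, hence both Stokes matrices equal $\bI$, and $\widehat F$ converges.
Therefore $P:=\widehat F\diag(u^{-l_0},u^{-l_1})$ is meromorphic on the Riemann sphere with poles in $\{0,1,\infty\}$, and its expansion at $\infty$ shows that it is defined over $\BQ(t,\Delta)$. Liouville's formula gives $\det P$.

(3) The order of a non-zero solution at $u=i$ is an eigenvalue of the residue of $A$, so it is $0$ or $-l_i$. We must exclude the order $\max\{0,-l_i\}$. By (\ref{eq_refl}), it is enough to treat the first column $(p,q)$.

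Suppose that this order occurs at $u=0$. In case (J), $q$ is a polynomial of degree less than $-l_0$ with a zero of order at least $-l_0$. So $q=0$, and then $\Delta p=0$, which is absurd.
In case (J$'$), where $l_0=l_1=\lambda$, the function $p$ is holomorphic at $0$, and $up'+\lambda p=-\Delta q$ shows that its pole at $1$ has order at most $\lambda-1$. This is impossible, because $p\ne0$ is rational with a zero of order $\lambda$ at $\infty$.

Suppose that it occurs at $u=1$. Put $\rho:=e^{-tu}u^{l_0}(u-1)^{l_1}$. By (\ref{eq_sys}),
\[ (\rho pq)'=-\Delta\rho\biggl(\frac{q^2}{u}+\frac{p^2}{u-1}\biggr)<0\qquad(u>1). \]
But $\rho pq$ is $O((u-1)^{|l_1|})$ at $1$ and tends to $0$ at $+\infty$. This is a contradiction.
\end{proof}

\begin{example}\label{ex_points}
Let $\varepsilon=0$. If $\lambda=-1$ and $\Delta^2=1-t$, then $(tu+\Delta^2,\Delta)$ solves (\ref{eq_sys}). If $\lambda=2$ and $\Delta^2=1+t$, then so does
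\[ \biggl(\frac{tu+1}{u^2(u-1)},\ \frac{\Delta}{u(u-1)^2}\biggr). \]
In both cases (\ref{eq_refl}) gives a second, independent solution. Hence (J), respectively (J$'$), holds.
\end{example}

\section{Wronskian expression of the spectral zeta function}\label{sec_Wr}

In this section we regard $\lambda_0,\lambda_1\in\BC\setminus\BZ_{\le0}$ and $\Delta\in\BC$ as independent parameters of (\ref{eq_sys}). Let $Y_i$ be the unique solution which is holomorphic on $|u-i|<1$ and satisfies
\[ Y_0(0)=(-\Delta/\lambda_0,\,1),\qquad Y_1(1)=(1,\,-\Delta/\lambda_1). \]
We define a holomorphic function $G=G(\lambda_0,\lambda_1,\Delta)$, which does not depend on $u\in(0,1)$, by
\[ G:=\rho(u)\det(Y_1(u),Y_0(u)),\qquad\rho(u):=e^{-tu}u^{\lambda_0}(1-u)^{\lambda_1}. \]

\begin{proposition}\label{prop_G}
\begin{enumerate}
\item For $g>0$, the function $G$ is the Fredholm determinant $\det(1-\Delta^2\rK)$, where $\rK:=(\rh_++\lambda_0)^{-1}(\rh_-+\lambda_1)^{-1}$.
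\item For the system (\ref{eq_sys}) with $t=0$, we have $G=\Gamma(\lambda_0)\Gamma(\lambda_1)/(\Gamma(m_1)\Gamma(m_2))$, where $m_1,m_2$ are the eigenvalues of $\bigl[\begin{smallmatrix}\lambda_0&\Delta\\ \Delta&\lambda_1\end{smallmatrix}\bigr]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By analyticity we may assume $\lambda_0,\lambda_1>0$. Then $Y_0=(p,q)$ satisfies
\begin{equation}\label{eq_Volterra}
p(u)=-\Delta u^{-\lambda_0}\int_0^us^{\lambda_0-1}q(s)\,\rd s,\quad
q(u)=\frac{e^{tu}}{(1-u)^{\lambda_1}}\biggl(1+\Delta\int_0^ue^{-ts}(1-s)^{\lambda_1-1}p(s)\,\rd s\biggr).
\end{equation}

(1) By iteration, $q$ is even and $p$ is odd in $\Delta$, and on $[0,1/2]$ the coefficient of $\Delta^{2k}$ in $q$ is bounded by $C^{k+1}u^k/(k!\,(\lambda_0)_k)$ for some constant $C$. The solution $Y_1$ is treated by (\ref{eq_refl}).
Hence $G$ is an entire function of $\Delta^2$ of order at most $1/2$, and $G=1$ at $\Delta=0$.

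Every solution holomorphic at $i$ is a multiple of $Y_i$. So $G=0$ holds if and only if (\ref{eq_sys}) has a non-zero entire solution, that is, if and only if $\Delta^{-2}$ is an eigenvalue of $\rK$. In that case the eigenspace has dimension one.
The non-zero eigenvalues of $\rK$, with their algebraic and geometric multiplicities, are those of the positive trace class operator $(\rh_++\lambda_0)^{-1/2}(\rh_-+\lambda_1)^{-1}(\rh_++\lambda_0)^{-1/2}$.
Thus the zeros $\Delta$ of the Fredholm determinant are real and simple, and they coincide as a set with those of $G$.

By Hadamard's factorization theorem, it remains to show that the zeros of $G$ are simple. Differentiating (\ref{eq_sys}) in $\Delta$, we find
\[ \bigl(\rho\det(Y_0,\partial_\Delta Y_0)\bigr)'=\rho\biggl(\frac{p^2}{1-u}+\frac{q^2}{u}\biggr), \]
and likewise for $Y_1$. Also, $\rho\det(Y_i,\partial_\Delta Y_i)$ vanishes at $u=i$. At a zero of $G$ we have $Y_1=cY_0$ with $c\ne0$, and therefore
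\[ \partial_\Delta G=c\rho\det(Y_0,\partial_\Delta Y_0)-c^{-1}\rho\det(Y_1,\partial_\Delta Y_1)=c\int_0^1\rho\biggl(\frac{p^2}{1-u}+\frac{q^2}{u}\biggr)\rd u\ne0. \]

(2) Write $q=\sum_kc_ku^k$. Then $p=-\Delta\sum_kc_ku^k/(k+\lambda_0)$ and $(k+1)(k+\lambda_0)c_{k+1}=(k+m_1)(k+m_2)c_k$, so $q={}_2F_1(m_1,m_2;\lambda_0;u)$.
As $u\to1$, Gauss' formula shows that $(1-u)^{\lambda_1}q$ tends to the stated quotient, and (\ref{eq_Volterra}) gives $(1-u)^{\lambda_1}p\to0$. The claim follows.
\end{proof}

By (1), whenever $|\Delta|^2\Vert\rK\Vert<1$ we have
\begin{equation}\label{eq_logG}
\log G(\lambda+\varepsilon,\lambda-\varepsilon,\Delta)=-\sum_{m=1}^\infty\frac{\Delta^{2m}}{m}R_m(\lambda;g,\varepsilon).
\end{equation}
We compare this with (\ref{eq_Nak}) for $n=2$ and large $\lambda$, and continue meromorphically in $\lambda$. For all $g>0$ and $\Delta,\varepsilon\in\BR$, this gives
\begin{equation}\label{eq_zeta2}
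\sum_j\frac1{(\mu_j+\lambda)^2}=-\partial_\lambda^2\log\frac{G(\lambda+\varepsilon,\lambda-\varepsilon,\Delta)}{\Gamma(\lambda+\varepsilon)\Gamma(\lambda-\varepsilon)}.
\end{equation}

\section{Finite expression of the special values}\label{sec_finite}

In this section we expand $\log G$ in a set of variables $\xi$. We treat two cases together. In both, $l_0=\lambda+\varepsilon$ and $l_1=\lambda-\varepsilon$ are fixed, and we put $\lambda_i=l_i+x$ in (\ref{eq_sys}).
\begin{description}
\item[Case I.] $(g,\Delta,\varepsilon,\lambda)$ is a special point, $P$ is as in Lemma \ref{lem_special}, and $\xi=x$.
\item[Case II.] $g>0$ is algebraic, $l_0,l_1\in\BZ_{>0}$, $P:=\diag(u^{-l_0},(1-u)^{-l_1})$, and $\xi=(x,\Delta)$.
\end{description}
In either case $Pe^{tuT}$ is a fundamental matrix at $\xi=0$, and $\Omega:=P^{-1}(A-A|_{\xi=0})P$ is linear in $\xi$ with coefficients in $M(2,\cO)$.

\begin{lemma}\label{lem_reg}
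The solution $Y_i$ is holomorphic in $(u,\xi)$ for $|u-i|<1$ and small $\xi$. Its Taylor coefficients at $(i,0)$ are algebraic.
\end{lemma}

\begin{proof}
Let $A_i$ be the residue of $A$ at $i$. The coefficient $c_k$ of $(u-i)^k$, $k\ge1$, is determined by an equation $(k-A_i)c_k=b_k$, where $b_k$ is a combination of $c_0,\ldots,c_{k-1}$. We have $\det(k-A_i)=k(k+l_i+x)$.
So a pole at $\xi=0$ could arise only for $l_i<0$, at the step $k=-l_i$, where the determinant is $kx$.
At $x=0$ there is a solution of order $0$ by Lemma \ref{lem_special}\,(3). Hence at $x=0$ the vector $b_k$ lies in the image of $k-A_i$, and it is killed by the adjugate of $k-A_i$.
Thus every $c_k$ is regular at $x=0$. The maximum principle on $|x|\le1/2$ gives the convergence.
\end{proof}

Next we bring the system to a form with small residues. From here on we work with formal power series in $\xi$.

\begin{lemma}\label{lem_normal}
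There is $\cP\in GL(2,\cO[[\xi]])$ with $\cP|_{\xi=0}=P$ such that $Y=\cP Z$ transforms (\ref{eq_sys}) into
\begin{equation}\label{eq_normal}
Z'=\biggl(tT+\frac{B_0}{u}+\frac{B_1}{u-1}\biggr)Z,\qquad B_i\in M(2,\Qb[[\xi]]),\quad B_i|_{\xi=0}=0.
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item The linear part of $B_i$ is $\overline B_i=\Res_{u=i}e^{-t(u-i)T}\Omega e^{t(u-i)T}$.
\item $\tr B_i=-x$, and $\det\cP=c\det P$ with $c\in\Qb[[\xi]]^\times$.
\item The coefficients of $Z_i:=\cP^{-1}Y_i$ are holomorphic at $u=i$. The vector $y_i:=Z_i(i)\in\Qb[[\xi]]^2$ satisfies $B_iy_i=0$, and its constant term $\overline y_i$ is not zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $Y=PZ$ gives the coefficient matrix $tT+\Omega$. Put $\nabla R:=R'-t[T,R]$. On each entry $\nabla$ acts as $r\mapsto r'+ar$ with $a\in\{0,\pm t\}$. This map is surjective on polynomials, and modulo its image any pole of order at least two can be lowered. Hence
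\[ M(2,\cO)=\nabla M(2,\cO)+u^{-1}M(2,\Qb)+(u-1)^{-1}M(2,\Qb). \]
A gauge transformation $\bI+R$, with $R$ homogeneous of degree $k$ in $\xi$, adds $-\nabla R$ to the part of degree $k$ and leaves lower degrees unchanged. Applying this for $k=1,2,\ldots$ gives (\ref{eq_normal}).

(1) The matrix $e^{-t(u-i)T}(\nabla R)e^{t(u-i)T}$ is a derivative, so it has no residue.

(2) The derivative of $\log(\det\cP/\det P)\in\cO[[\xi]]$ is $-\sum_i(x+\tr B_i)/(u-i)$. It has no residues, so it vanishes.

(3) The homogeneous parts $Z_{i,k}$ of $Z_i$ are meromorphic at $i$. If those of degree less than $k$ are holomorphic, then $Z_{i,k}'-tTZ_{i,k}$ has at most a simple pole, which forces $Z_{i,k}$ to be holomorphic.
The residue of (\ref{eq_normal}) at $i$ now gives $B_iy_i=0$. Finally $Pe^{t(u-i)T}\overline y_i=Y_i|_{\xi=0}\ne0$.
\end{proof}

We denote entries of vectors and matrices by further subscripts, as in $y_{i,1}$ and $B_{i,12}$.

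\begin{lemma}\label{lem_linear}
In both cases $\det(e^{-tT}\overline y_1,\overline y_0)\ne0$. Moreover, the following hold.
\begin{enumerate}
\item In Case I, write $\overline B_i=-x\Pi_i$. For some $d\in\Qb$, the diagonals of $\Pi_0$ and $\Pi_1$ are $(d,1-d)$ and $(1-d,d)$. At least one of $\Pi_{0,12}\Pi_{1,21}$ and $\Pi_{0,21}\Pi_{1,12}$ is not zero.
\item In Case II, we have $\overline y_0=(0,1)$, $\overline y_1=(1,0)$, and for some $b_0,b_1\in\Qb^\times$,
\[ \overline B_0=-xE_{11}+b_0\Delta E_{21},\qquad\overline B_1=-xE_{22}+b_1\Delta E_{12}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\tr\Pi_i=1$ and $\Pi_i\overline y_i=0$, the matrix $\Pi_i$ has rank one. We have $\Omega=-xP^{-1}\diag(u^{-1},(u-1)^{-1})P$, and by Lemma \ref{lem_special}\,(2) its diagonal entries are $-x/u+O(u^{-2})$ at $\infty$.
So both diagonal entries of $\Pi_0+\Pi_1$ equal $1$, which gives the stated diagonals.

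Suppose that $\det(e^{-tT}\overline y_1,\overline y_0)=\overline y_{1,1}\overline y_{0,2}-e^{-t}\overline y_{1,2}\overline y_{0,1}$ vanishes. As $e^{-t}$ is transcendental, both products vanish. Then $\overline y_0,\overline y_1$ lie on the same coordinate axis, and a column of $\Pi_0+\Pi_1$ is zero. This is a contradiction.

In case (J$'$), the solution $Pe^{t(u-i)T}\overline y_i$ is holomorphic at $i$, so both entries of $\overline y_i$ are non-zero by Lemma \ref{lem_special}\,(3). Hence the two columns of $\Pi_i$ are non-zero multiples of each other.

In case (J), we use the Frobenius solution $(u-i)^{-l_i-x}\widetilde Y_i$ of (\ref{eq_sys}) for the larger exponent. Here $\widetilde Y_i$ is holomorphic and non-zero at $(u,x)=(i,0)$.
The series $\widetilde Z_i:=\cP^{-1}(u-i)^{-l_i}\widetilde Y_i$ solves (\ref{eq_normal}) with $B_i$ replaced by $B_i+x$. As in Lemma \ref{lem_normal}\,(3), it is holomorphic at $i$ and $(B_i+x)\widetilde Z_i(i)=0$.
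Thus $v_i:=\widetilde Z_i(i)|_{x=0}$ satisfies $\Pi_iv_i=v_i$. The solution $Pe^{t(u-i)T}v_i$ has order $-l_i>0$ at $i$, so both entries of $v_i$ are non-zero by Lemma \ref{lem_special}\,(3). Hence the two rows of $\Pi_i$ are non-zero multiples of each other.

In either case, the two products in the statement are non-zero multiples of $d^2$ and $(1-d)^2$, in some order.

(2) At $\xi=0$ we have $Y_0=(0,e^{tu}(1-u)^{-l_1})$ and $Y_1=(u^{-l_0},0)$. This gives the $\overline y_i$, and the determinant equals $1$. Further,
\[ \Omega=-\frac xuE_{11}-\frac x{u-1}E_{22}-\Delta\frac{u^{l_0-1}}{(1-u)^{l_1}}E_{12}+\Delta\frac{(1-u)^{l_1-1}}{u^{l_0}}E_{21}. \]
By Lemma \ref{lem_normal}\,(1), the formulas hold with $b_i$ equal to the coefficient of $v^{l_i-1}$ in $e^{-tv}(1-v)^{l_{1-i}-1}$. This is a non-empty sum of terms of one sign, because $t>0$.
\end{proof}

Now let $B_i\in M(2,\BC[[\xi]])$ and $y_i\in\BC[[\xi]]^2$ be arbitrary data with $B_i|_{\xi=0}=0$, $y_i|_{\xi=0}\ne0$ and $B_iy_i=0$. Replace $t$ in (\ref{eq_normal}) by any $\tau\in\BC$.
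Solving degree by degree, we obtain a unique solution $Z_i$ whose coefficients are holomorphic on $|u-i|<1$ and which satisfies $Z_i(i)=y_i$. The series
\[ \cG(\tau;B,y):=e^{-\tau u}u^{-\tr B_0}(1-u)^{-\tr B_1}\det(Z_1,Z_0)\in\BC[[\xi]] \]
does not depend on $u\in(0,1)$. By the recursion, each of its coefficients is a polynomial in finitely many coefficients of the $B_i,y_i$, and depends holomorphically on $\tau$. For the data of Lemma \ref{lem_normal}, we have
\begin{equation}\label{eq_GcG}
G=\pm c\,\cG(t;B,y).
\end{equation}

\begin{lemma}\label{lem_Gauss}
$\displaystyle\cG(0;B,y)=\det(y_1,y_0)\frac{\Gamma(1-\tr B_0)\Gamma(1-\tr B_1)}{\det\Gamma(\bI-B_0-B_1)}$.
\end{lemma}

\begin{proof}
One entry of $y_i$ is a unit, so $B_iz=\det(y_i,z)v_i$ for a vector $v_i$ without constant term. It is therefore enough to prove the formula for complex vectors $y_i$ and small complex vectors $v_i$. Both sides are holomorphic in these vectors, so we may take them generic.
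The two sides transform in the same way under a change of basis of $\BC^2$, and under scaling of the $y_i$ with the $B_i$ fixed.
In a basis formed by suitable multiples of $v_0,v_1$, the system becomes (\ref{eq_sys}) with $t=0$, and we may assume $y_i=Y_i(i)$.
Then $\det(y_1,y_0)=m_1m_2/(\lambda_0\lambda_1)$, and the formula is Proposition \ref{prop_G}\,(2).
\end{proof}

To state the expansion of $\log G$, let $\cS$ be the commutative $\BQ$-algebra generated by the entries of two $2\times2$ matrices $C_0,C_1$, the entries of two vectors $z_0,z_1$, and the inverse of $\omega:=\det(z_1,z_0)$, subject to
\[ C_0z_0=C_1z_1=0,\qquad\tr C_0=\tr C_1=:\theta. \]
We grade $\cS$ by the degree in the $C_i$, and put $\Lambda:=C_0+C_1$. For $M_0,M_1\in M(2,\cS)$, the rules $z_i\mapsto M_iz_i$, $C_i\mapsto[M_i,C_i]$ respect the relations and define a derivation $\partial(M_0,M_1)$ of $\cS$. Let
\begin{gather*}
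X_0:=\partial(C_1-\theta,\,C_0-\theta)=\partial(\Lambda-\theta,\,\Lambda-\theta),\\
X_t:=\partial(C_{1,21}E_{21},\,C_{0,12}E_{12}),\qquad X_{-t}:=\partial(C_{1,12}E_{12},\,C_{0,21}E_{21}).
\end{gather*}
Each of these raises the degree by one. We have $X_0\Lambda=0$, and $X_0\omega=0$ because $\tr(\Lambda-\theta)=0$.
For $\bw=\re_{a_1}\cdots\re_{a_k}$ with $a_j\in\{0,\pm t\}$, put $X_\bw:=X_{a_1}\cdots X_{a_k}$. For $\bw\ne\emptyset$, the element $X_\bw\log\omega\in\cS$ is defined through $X_a\log\omega:=\omega^{-1}X_a\omega$.
By Lemmas \ref{lem_normal} and \ref{lem_linear}, evaluation of $(C_0,C_1,z_0,z_1)$ at
\[ \bc:=(B_0,\ e^{-tT}B_1e^{tT},\ y_0,\ e^{-tT}y_1) \]
is a homomorphism $\cS\to\Qb(e^t)[[\xi]]$. It sends elements of degree $k$ to series of order at least $k$.

\begin{theorem}\label{thm_formula}
In Cases I and II we have $G|_{\xi=0}\ne0$, and up to an additive constant,
\begin{align*}
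\log G=\log(c\,\omega(\bc))&+\sum_{\bw\ne\emptyset}(-1)^{|\bw|}L(\bw)(X_\bw\log\omega)(\bc)\\
&+\sum_{k=2}^\infty\frac{\zeta(k)}{k}\biggl(2(-x)^k-\sum_\bw(-1)^{|\bw|}L(\bw)(X_\bw\tr\Lambda^k)(\bc)\biggr).
\end{align*}
Words ending in $\re_0$ contribute zero, and only finitely many terms contribute to each coefficient.
\end{theorem}

\begin{proof}
For $0<s\le1$, let $\bc(s)=(C_0,C_1,z_0,z_1)(s)$ be the solution of
\[ \partial_sz_i=M_iz_i,\quad\partial_sC_i=[M_i,C_i],\qquad sM_0:=e^{tsT}C_1e^{-tsT}+x,\quad sM_1:=e^{-tsT}C_0e^{tsT}+x \]
with $\bc(1)=\bc$. It is obtained degree by degree in $\xi$ by quadratures. Its constant term does not depend on $s$, and every coefficient is bounded by a power of $|\log s|$ as $s\to0$. The relations $C_iz_i=0$ and $\tr C_i=-x$ are preserved.

First we show that this deformation preserves $\cG$. Put $B_0(s):=C_0$, $y_0(s):=z_0$, $B_1(s):=e^{tsT}C_1e^{-tsT}$, $y_1(s):=e^{tsT}z_1$, and
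\[ U:=tsT+\frac{B_0(s)}u+\frac{B_1(s)}{u-1},\qquad V(u):=tuT+\frac{B_0(s)+B_1(s)+x}{s}. \]
The equations become $\partial_sB_i=[V(i),B_i]$ and $\partial_sy_i=V(i)y_i$. Since $V(u)=V(i)+t(u-i)T$, they give $\partial_sU-\partial_uV=[V,U]$.
Let $Z_i(u,s)$ be the holomorphic solution of $\partial_uZ=UZ$ with $Z_i(i,s)=y_i(s)$. Then $\partial_sZ_i-VZ_i$ is a holomorphic solution which vanishes at $u=i$, so it is zero.
As $\tr V=tu$, we conclude that $\cG(ts;B(s),y(s))$ does not depend on $s$.

Next we let $s\to0$. Replacing $ts$ by $0$, or $(B_i(s),y_i(s))$ by $(C_i(s),z_i(s))$, changes each coefficient by $O(s|\log s|^N)$ for some $N$. By (\ref{eq_GcG}) and Lemma \ref{lem_Gauss}, we get, coefficientwise,
\begin{equation}\label{eq_limit}
G=\pm c\,\Gamma(1+x)^2\lim_{s\to0}\frac{\omega(\bc(s))}{\det\Gamma(\bI-\Lambda(\bc(s)))}.
\end{equation}
In particular $G|_{\xi=0}\ne0$.

Finally we compute the limit. Since $e^{tsT}Ce^{-tsT}=C+(e^{ts}-1)C_{21}E_{21}+(e^{-ts}-1)C_{12}E_{12}$, for $\varphi\in\cS$ and for $\varphi=\log\omega$ we have
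\[ \varphi(\bc(s))=\varphi(\bc)-\sum_{a\in\{0,\pm t\}}\int_s^1\eta_a(s')(X_a\varphi)(\bc(s'))\,\rd s'. \]
Iteration gives the $\xi$-adically convergent series
\[ \varphi(\bc(s))=\sum_{k\ge0}(-1)^k\sum_{a_1,\ldots,a_k}(X_{a_1}\cdots X_{a_k}\varphi)(\bc)\int_{1>s_1>\cdots>s_k>s}\ \prod_{j=1}^k\eta_{a_j}(s_j)\,\rd s_j. \]
If $X_0\varphi=0$, then only terms with $a_k\ne0$ occur, and their integrals tend to $L(\bw)$. This applies to $\log\omega$ and to $\tr\Lambda^k$.
We insert the result into the logarithm of (\ref{eq_limit}) and use $\log\Gamma(1-v)=\gamma v+\sum_{k\ge2}\zeta(k)v^k/k$. Euler's constant $\gamma$ cancels because $\tr\Lambda=-2x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_intro1}]
We write $[\,\cdot\,]$ for the coefficient of a monomial. In Case I, we replace $\lambda$ by $\lambda+x$ in (\ref{eq_zeta2}) and compare the coefficients of $x^{n-2}$. Since $\Gamma(l_i+x)/\Gamma(1+x)\in\BQ(x)$, we get
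\begin{equation}\label{eq_coefI}
\zeta(\bp;n)\equiv2\zeta(n)-(-1)^nn\,[x^n]\log G\pmod\BQ.
\end{equation}
In Case II, (\ref{eq_logG}) gives
\begin{equation}\label{eq_coefII}
\partial_\lambda^jR_m(\lambda;g,\varepsilon)=-m\,j!\,[x^j\Delta^{2m}]\log G.
\end{equation}
By Theorem \ref{thm_formula}, the coefficients of degree $n\ge2$ of $\log G$ lie in $\cW_n(t)$.
\end{proof}

\begin{example}\label{ex_R1}
In Case II with $l_0=l_1=1$, we may take $\cP=P$. Then $c=1$, $y_i=\overline y_i$ and $B_i=\overline B_i$ with $b_0=b_1=1$.
At $x=0$ we have $\tr\Lambda^2(\bc)=2e^t\Delta^2$. Among the words of length one or two, only $\re_0\re_{-t}$ and $\re_{-t}\re_{-t}$ give a non-zero $(X_\bw\log\omega)(\bc)$, and both give $-2e^t\Delta^2$. Hence
\[ R_1(1;g,0)=e^t\biggl(\zeta(2)-2\int_{t>s_1>s_2>0}e^{-s_1}(1-e^{-s_2})\frac{\rd s_1\rd s_2}{s_1s_2}\biggr). \]
Its expansion $e^t\zeta(2)-2t-\frac34t^2+\cdots$ agrees with the series for $R_1$ in \cite[Section 5]{N}.
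\end{example}

\section{Computation of the longest terms}\label{sec_top}

In this section we study the words of length $n$ in the coefficients of degree $n\ge2$ of $\log G$. Let
\[ \overline\bc:=(\overline B_0,\ e^{-tT}\overline B_1e^{tT},\ \overline y_0,\ e^{-tT}\overline y_1),\qquad\Phi_n:=\sum_{|\bw|=n}(X_\bw\log\omega)(\overline\bc)\,\bw. \]
The coefficients of $\Phi_n$ are homogeneous polynomials of degree $n$ in $\xi$ over $\Qb(e^t)$. Take any $\cA\supset\{0,\pm t\}$ in Section \ref{subsec_iter}. For a monomial $\mathfrak m$ of degree $n$ in $\xi$, Theorem \ref{thm_formula} gives
\begin{equation}\label{eq_top}
[\mathfrak m]\log G-(-1)^nL([\mathfrak m]\Phi_n)\in K_{n-1}(\zeta(2),\ldots,\zeta(n)).
\end{equation}
In view of Proposition \ref{prop_indep}, we need to pair $\Phi_n$ with Lie polynomials. Extend $\bw\mapsto X_\bw$ linearly. If $\ell$ is a homogeneous Lie polynomial of degree $n$, then $X_\ell$ is a derivation, and
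\begin{equation}\label{eq_pair}
(\Phi_n,\ell)=(X_\ell\omega)(\overline\bc)/\omega(\overline\bc).
\end{equation}
For $j\ge0$ and $m\ge1$, we use the Lie polynomials
\[ \ell^\pm_{j,m}:=\frac{j!}{4^{m-1}(j+m-1)!}\,(\ad\re_{\pm t})^{m-1}\bigl(\ad(\re_0-\re_t-\re_{-t})\bigr)^{j+m-1}\re_{\pm t} \]
of degree $j+2m-1$. We also introduce the elements $\nu:=\tr(\bsigma_3(C_1-C_0))$ and
\begin{align*}
\chi_+&:=C_{0,12}C_{1,21},&\delta_+&:=C_{0,11}+C_{1,22},&\omega_+&:=z_{1,2}z_{0,1},\\
\chi_-&:=C_{0,21}C_{1,12},&\delta_-&:=C_{0,22}+C_{1,11},&\omega_-&:=z_{1,1}z_{0,2}
\end{align*}
of $\cS$, so that $\omega=\omega_--\omega_+$.

\begin{lemma}\label{lem_Lie}
For $\ell=\ell^\pm_{j,m}$, we have
\begin{equation}\label{eq_Lie}
\pm X_\ell\omega=2j(\pm\nu)^{j-1}\chi_\pm^m(\omega_++\omega_-)-m(\pm\nu)^j\chi_\pm^{m-1}\delta_\pm\omega_\pm,
\end{equation}
where the first term is absent if $j=0$.
\end{lemma}

\begin{proof}
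The involution $C_i\mapsto\bsigma_1C_i\bsigma_1$, $z_i\mapsto\bsigma_1z_i$ of $\cS$ fixes $X_0$, exchanges $X_t$ with $X_{-t}$, exchanges the subscripts $\pm$, and changes the signs of $\nu$ and $\omega$. So it suffices to treat the upper sign.

Put $N:=\partial(-\bsigma_3,\bsigma_3)$ and $\kappa:=\tr(\bsigma_3\Lambda)$. From the definitions, we find
\[ X_t\chi_+=0,\quad X_t\nu=4\chi_+,\quad N\chi_+=-4\chi_+,\quad N\nu=0,\quad[N,X_t]=-4X_t, \]
and
\[ X^\circ:=X_0-X_t-X_{-t}=-\frac\nu4N+\frac\kappa4\partial(\bsigma_3,\bsigma_3)-\frac\theta2\partial(\bI,\bI). \]
The derivations $\partial(\bsigma_3,\bsigma_3)$ and $\partial(\bI,\bI)$ commute with $X_t,N$ and kill $\nu,\chi_+$, while $X_t,N$ kill $\kappa,\theta$. Hence the last two terms of $X^\circ$ commute with
\[ D_{j,m}:=m\nu^j\chi_+^{m-1}X_t+j\nu^{j-1}\chi_+^mN. \]
We have $D_{0,1}=X_t$, $[N,D_{j,1}]=-4D_{j,1}$ and $D_{j,1}\nu=4\nu^j\chi_+$. Therefore
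\begin{align*}
[X^\circ,D_{j,1}]&=\nu D_{j,1}+\nu^j\chi_+N=D_{j+1,1},\\
[X_t,D_{j,m}]&=4j(m+1)\nu^{j-1}\chi_+^mX_t+4j(j-1)\nu^{j-2}\chi_+^{m+1}N=4jD_{j-1,m+1}\qquad(j\ge1).
\end{align*}
It follows that $X_\ell=D_{j,m}$. Finally, $N\omega=2(\omega_++\omega_-)$, and the relations $C_iz_i=0$ give
\[ X_t\omega=C_{0,12}z_{0,2}z_{1,2}+C_{1,21}z_{1,1}z_{0,1}=-\delta_+\omega_+.\qedhere \]
\end{proof}

\begin{proposition}\label{prop_top}
Let $n\ge2$.
\begin{enumerate}
\item In Case I, we have $(\Phi_n,\ell)\ne0$ for some $\ell=\ell^\pm_{j,m}$ of degree $n$.
\item In Case II, if $j\ge0$, $m\ge1$ and $j+2m=n$, then $(\Phi_n,\ell^-_{j+1,m})$ is a non-zero constant multiple of $x^j\Delta^{2m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use (\ref{eq_pair}) and (\ref{eq_Lie}), and evaluate all elements of $\cS$ at $\overline\bc$.

(1) By homogeneity we may put $x=-1$, so that $\overline B_i=\Pi_i$. By Lemma \ref{lem_linear}\,(1),
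\[ \nu=2-4d,\quad\delta_+=2d,\quad\delta_-=2-2d,\quad\chi_\pm\in e^{\mp t}\Qb,\quad\omega_+\in e^{-t}\Qb,\quad\omega_-\in\Qb, \]
and we can fix a sign with $\chi_\pm\ne0$.

We claim that (\ref{eq_Lie}) is not zero if $j\ge1$ and $\nu^{j-1}\ne0$. After division by $\chi_\pm^m$, it becomes
\[ 2j(\pm\nu)^{j-1}\omega_\pm+\Bigl(2j(\pm\nu)^{j-1}\omega_\mp-m(\pm\nu)^j\delta_\pm\frac{\omega_\pm}{\chi_\pm}\Bigr). \]
One of these two summands lies in $\Qb$ and the other in $e^{-t}\Qb$. If the sum vanished, both would vanish. This would give $\omega_\pm=0$ and then $\omega_\mp=0$, contradicting $\omega\ne0$.

If $\nu\ne0$, we apply the claim to $(j,m)=(n-1,1)$. If $\nu=0$ and $n$ is even, we apply it to $(j,m)=(1,n/2)$.
If $\nu=0$ and $n$ is odd, then $d=1/2$. All entries of the rank one matrices $\Pi_i$ are then non-zero, and so are those of their kernel vectors $\overline y_i$.
Thus $\chi_+\delta_+\omega_+\ne0$, and we take $\ell=\ell^+_{0,(n+1)/2}$.

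(2) By Lemma \ref{lem_linear}\,(2), we have $\nu=2x$, $\delta_-=0$, $\chi_-=b_0b_1e^t\Delta^2$, $\omega_+=0$ and $\omega_-=1$. Hence
\[ (\Phi_n,\ell^-_{j+1,m})=-2(j+1)(-2x)^j(b_0b_1e^t\Delta^2)^m.\qedhere \]
\end{proof}

\section{Algebraic independence of the special values}\label{sec_indep}

In this section we complete the proofs of the results in the introduction, and then apply them to a one-photon analogue of NCHO.

\begin{proof}[Proof of Theorem \ref{thm_intro2}]
We treat (1) by Case I and (2) by Case II. Let $\cA$ consist of $0$ and the numbers $\pm4g^2$ for the members of $\Sigma$. For $2\le k\le n$, let $I_k$ be the set of pairs $\iota=(\bp,\mathfrak m)$, where $\bp\in\Sigma$, and $\mathfrak m=x^k$ in Case I, while $\mathfrak m=x^j\Delta^{2m}$ with $j+2m=k$, $m\ge1$ in Case II.
With $G$ and $\Phi_k$ formed at $\bp$, put
\[ Z_\iota:=[\mathfrak m]\log G,\qquad\phi_\iota:=[\mathfrak m]\Phi_k. \]
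Let $I:=I_2\cup\cdots\cup I_n$. By (\ref{eq_coefI}) and (\ref{eq_coefII}), the field in the theorem is $F:=F_n(Z_\iota\mid\iota\in I)$, and we must show that $\trdeg F\ge\#I$.

For each $\iota\in I_k$, Proposition \ref{prop_top} provides a Lie polynomial $\ell_\iota$ with $(\phi_\iota,\ell_\iota)\ne0$, which is orthogonal to the other $\phi_{\iota'}$ attached to the same member of $\Sigma$.
Every word in $\ell_\iota$ contains one of the letters $\re_{\pm4g^2}$ of that member. Since the couplings are distinct, these letters do not occur in the $\phi_{\iota'}$ attached to other members.
So the matrix $((\phi_{\iota'},\ell_\iota))_{\iota,\iota'\in I_k}$ is diagonal and invertible. By Proposition \ref{prop_indep}, the numbers $L(\phi_\iota)$ $(\iota\in I_k)$ are algebraically independent over $K_{k-1}$.

Complete them by a finite set $S_k$ to a transcendence basis of $K_k$ over $K_{k-1}$. Let $S_1$ be a transcendence basis of $K_1$ over $\BQ$, and put $S:=S_1\cup\cdots\cup S_n$. Then $\trdeg K_n=\#S+\#I$.

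We claim that $K_k$ lies in the algebraic closure of $F(S)$ for $1\le k\le n$. This is clear for $k=1$. If it holds for $k-1$, then (\ref{eq_top}) shows that the closure contains $L(\phi_\iota)$ for all $\iota\in I_k$. It also contains $S_k$, and hence $K_k$.
Thus $\#S+\#I\le\#S+\trdeg F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_intro}]
The field $F_n$ is generated by $\pi^2$ and the odd zeta values up to $n$, so $\trdeg F_n\le\lceil n/2\rceil$. Theorem \ref{thm_intro2} with $r=1$ now gives (1) and the first assertion of (3).
Suppose that there are $r$ special points with distinct couplings, at each of which the $n-1$ values are algebraically dependent. Then $r(n-1)\le\lceil n/2\rceil+r(n-2)$, that is, $r\le\lceil n/2\rceil$.
This proves (2), and the second assertion of (3) follows in the same way.
\end{proof}

For $\alpha,\beta>0$, consider the positive operator
\[ \rQ^{(\alpha,\beta)}:=\begin{bmatrix}\alpha&0\\0&\beta\end{bmatrix}\biggl(\ra^\dagger\ra+1+\frac1{\alpha\beta}\biggr)+\bsigma_1(\ra+\ra^\dagger). \]
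It has the shape of NCHO with a one-photon interaction, and it belongs to the family of Rabi--Stark Hamiltonians \cite{EJ}. Here no algebraic relation between the parameters is required.

\begin{corollary}\label{cor_Stark}
Let $\alpha\ne\beta$ be positive algebraic numbers and $n\ge2$. Then at least $\lfloor n/2\rfloor-1$ of the numbers $\zeta(\rQ^{(\alpha,\beta)};k,0)$, $2\le k\le n$, are algebraically independent.
All of them are, unless $\alpha\beta$ lies in a set of at most $\lceil n/2\rceil$ numbers depending only on $n$.
\end{corollary}

\begin{proof}
Put $g:=(\alpha\beta)^{-1/2}$, $\rH_0:=\rH^{(g,0,0)}$ and $M:=\diag(\sqrt\alpha,\sqrt\beta)$. Then $\rQ^{(\alpha,\beta)}=M(\rH_0+1)M$ and $M^{-2}=a(\bI+b\bsigma_3)$, where $a:=\frac{\alpha+\beta}{2\alpha\beta}$ and $b:=\frac{\beta-\alpha}{\alpha+\beta}\ne0$. For small $x$, we have
\[ 1+x(\bI+b\bsigma_3)(\rH_0+1)^{-1}=\bigl(1+bx\bsigma_3(\rH_0+1+x)^{-1}\bigr)\bigl(1+x(\rH_0+1)^{-1}\bigr). \]
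Regularized determinants of Hilbert--Schmidt perturbations of the identity satisfy
\[ {\det}_2((1+A)(1+B))={\det}_2(1+A)\,{\det}_2(1+B)\,e^{-\Tr AB}. \]
Here $\Tr AB=0$, because $\bsigma_1$ commutes with $\rH_0$ and anticommutes with $\bsigma_3$. Taking logarithms, we get
\[ \sum_{k=2}^\infty\frac{(-x)^k}{k}\bigl(a^{-k}\zeta(\rQ^{(\alpha,\beta)};k,0)-2\zeta(k)\bigr)=\sum_{m=1}^\infty\frac{(bx)^{2m}}{m}R_m(1+x;g,0), \]
which is the one-photon counterpart of \cite[Theorem 1.1\,(3)]{N}.
So $\zeta(\rQ^{(\alpha,\beta)};k,0)$ is a $\Qb$-linear combination of $\zeta(k)$ and the $\partial_\lambda^jR_m(1;g,0)$ with $j+2m=k$, and the coefficient for $m=1$ is not zero.
In Theorem \ref{thm_intro2}\,(2) we may therefore replace the generators with $m=1$ by these values. Discarding the generators with $m\ge2$ lowers the transcendence degree by at most their number.
We obtain the inequality of Theorem \ref{thm_intro2}\,(1) for any $r$ pairs $(\alpha,\beta)$ with distinct products, and we conclude as in the proof of Corollary \ref{cor_intro}.
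\end{proof}

\begin{remark}\label{rem_exc}
The only possible source of exceptions is an algebraic dependence between Riemann zeta values and values of $E$-functions. Indeed, if $F_n$ and $K_n$ are algebraically disjoint over $\BQ$, then the last step in the proof of Theorem \ref{thm_intro2} can be carried out over $F_n$, and all the $Z_\iota$ are algebraically independent.
We do not know how to prove such disjointness. For instance, by Example \ref{ex_R1}, an algebraic value of $R_1(1;g,0)$ at an algebraic $g$ would make $\pi^2$ the value of an $E$-function at $1$. This is expected to be impossible, but to our knowledge it has not been excluded.
\end{remark}

\end{document}
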